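\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\kk{\Bbbk}
\def\F{\mathbb F}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\A{\mathbb A}
\def\a{\mathfrak a}\def\g{\mathfrak g}\def\h{\mathfrak h}\def\l{\mathfrak l}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\u{\mathfrak u}\def\v{\mathfrak v}\def\z{\mathfrak z}
\def\gl{\mathfrak{gl}}\def\so{\mathfrak{so}}\def\sp{\mathfrak{sp}}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\Uab{U^{\mathrm{ab}}}
\def\eps{\varepsilon}
\def\ad{\operatorname{ad}}\def\gr{\operatorname{gr}}\def\tr{\operatorname{tr}}
\def\Ind{\operatorname{Ind}}\def\Mat{\operatorname{Mat}}

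\title{\boldmath Minimal dimensional representations of reduced enveloping algebras for $\so_N$ and $\sp_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be $\so_N(\kk)$ or $\sp_N(\kk)$, with $\kk$ algebraically closed of characteristic $p>2$, and let $\chi\in\g^*$ have coadjoint orbit of dimension $2d_\chi$. We classify the $U_\chi(\g)$-modules of the least possible dimension $p^{d_\chi}$, for all such $\chi$ and $p$. It follows that each of them is parabolically induced from a module with rigid $p$-character, as predicted by Goodwin, Topley and Westaway. This last statement is also shown to hold in type $\mathrm G_2$, and to fail for large $p$ in every other exceptional type. The main step is to determine the scheme structure of the Katsylo variety by means of hermitian polynomial matrices. From this we find all 1-dimensional modules for the finite $W$-algebra.
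\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be the Lie algebra of a reductive group $G$ over an algebraically closed field $\kk$ of characteristic $p>0$, satisfying the standard hypotheses of \cite[\S6.3]{JaLA}. Each simple $\g$-module is a module for a reduced enveloping algebra
$$
U_\chi(\g):=U(\g)/(y^p-y^{[p]}-\chi(y)^p\mid y\in\g),\qquad \chi\in\g^*.
$$
Put $d_\chi:=\frac12\dim G\cdot\chi$. Premet \cite{PrKW} proved the Kac--Weisfeiler conjecture that $p^{d_\chi}$ divides the dimension of every finite dimensional $U_\chi(\g)$-module. Modules of dimension exactly $p^{d_\chi}$ are called \emph{minimal dimensional}, or just \emph{minimal}. They are simple, and Premet--Topley \cite{PT2} proved that they always exist.

Goodwin--Topley \cite{GT2} classified the minimal modules for $\gl_N(\kk)$ and showed that they are parabolically induced from 1-dimensional modules. They asked about classification and induction in other types. Here one must allow for \emph{rigid} nilpotent elements, whose orbits are not Lusztig--Spaltenstein induced from a proper Levi subalgebra. Identifying $\g$ with $\g^*$, we call a minimal module \emph{rigidly induced} if it is parabolically induced from a minimal module for a Levi subalgebra $\l$, possibly $\g$ itself, whose $p$-character is the sum of a central element and a rigid nilpotent element of $\l$.

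The closest earlier work is by Goodwin--Topley--Westaway \cite[Theorem~1.1]{GTW2}. For nilpotent $\chi$ outside a list of eleven orbits in exceptional types, they show that a minimal module is rigidly induced if $\chi$ lies in a unique sheet, or if the module is stable under twisting by $G^\chi$. They predict that neither assumption is needed in types $\mathrm B$, $\mathrm C$ and $\mathrm D$, and they record the classification as an open problem. In this paper we solve the classification problem in these types for all $p>2$, and confirm their prediction.

To state the results, let $p>2$, let $\g$ be $\so_N(\kk)$ or $\sp_N(\kk)$, and put $(x,y):=\frac12\tr(xy)$. By a standard reduction, recalled in Section~\ref{S:minimal}, it is enough to treat $\chi=(e,\cdot)$ with $e$ nilpotent. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n>0)$ be the Jordan type of $e$, with $\lambda_0:=\infty$ and $\lambda_{n+1}:=0$. An index $i\in\{1,\dots,n\}$ is \emph{self-dual} if $\lambda_i$ is odd in the orthogonal case, or even in the symplectic case. As in \cite{PT1}, let
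$$
\Delta:=\{1\le i<n\mid i,\,i+1\text{ are self-dual},\ \lambda_{i-1}>\lambda_i,\ \lambda_{i+1}>\lambda_{i+2}\}.
$$
A subset $J\subseteq\Delta$ is \emph{admissible} if it contains no two consecutive integers. For such $J$, let $\lambda^J$ be the partition obtained from $\lambda$ by moving a box from row $i+1$ to row $i$ for each $i\in J$. For $1\le i\le n$ define
$$
m_i=m_i(J):=\lfloor(\lambda^J_i-\lambda^J_{i+1})/2\rfloor,\qquad
\mu_i=\mu_i(J):=\lambda^J_i-2(m_i+\dots+m_n).
$$
Thus $\lambda^J$ has $m_i$ pairs of columns of height $i$, and deleting all these pairs leaves the partition $\mu$.

In \S\ref{ss:nilp} we construct a parabolic subalgebra $\p_J=\l_J\oplus\u_J$ containing $e$, with
$$
\l_J=\gl_1^{\oplus m_1}\oplus\dots\oplus\gl_n^{\oplus m_n}\oplus\g_\mu .
$$
Here $\g_\mu$ is $\so_{|\mu|}$ or $\sp_{|\mu|}$, and $e$ projects to an element $e_\mu\in\g_\mu$ of Jordan type $\mu$. Exactly one minimal $\g_\mu$-module $L_\mu$ with $p$-character $e_\mu$ is stable under all isometries centralizing $e_\mu$, see Lemma~\ref{L:core}.

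Let $\z_J$ be the space of tuples $a=(a_{i,k})$ with $1\le i\le n$ and $1\le k\le m_i$, viewed as the centre of the sum of the general linear summands. Let $\rho_{\u_J}$ be the character $y\mapsto\frac12\tr(\ad y|_{\u_J})$ of $\l_J$. When $a$ has entries in $\F_p$, we set
$$
N_\chi(J,a):=U_\chi(\g)\otimes_{U_\chi(\p_J)}\big(L_\mu\otimes\kk_{(a,\cdot)-\rho_{\u_J}}\big).
$$
The group
$$
W_J:=\prod_{i\notin J}W(\mathrm B_{m_i})\times\prod_{i\in J}W(\mathrm D_{m_i})
$$
acts on $\z_J$. Its $i$th factor permutes $a_{i,1},\dots,a_{i,m_i}$ and changes their signs, with an even number of changes if $i\in J$. Finally, let
$$
\z_J^\circ:=\{a\in\z_J\mid a_{i,k}\ne0\text{ for all }i\in J\text{ and all }k\}.
$$

\begin{Theorem}\label{T:main}
Let $p>2$, let $\g$ be $\so_N(\kk)$ or $\sp_N(\kk)$, and let $\chi\in\g^*$ be nilpotent. The minimal dimensional $U_\chi(\g)$-modules are exactly the modules $N_\chi(J,a)$, where $J\subseteq\Delta$ is admissible and $a\in\z_J^\circ$ has entries in $\F_p$. For such pairs, $N_\chi(J,a)\cong N_\chi(J',a')$ if and only if $J=J'$ and $a'\in W_Ja$. Hence the number of isomorphism classes is
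$$
\sum_{J\text{ admissible}}2^{|J|}\prod_{i\notin J}\binom{m_i(J)+\frac{p-1}2}{m_i(J)}\prod_{i\in J}\binom{m_i(J)+\frac{p-3}2}{m_i(J)}.
$$
\end{Theorem}

For example, take $\lambda=(5,3,1)$ in $\so_9$. The admissible sets $\varnothing$, $\{1\}$ and $\{2\}$ give the Levi subalgebras $\gl_1\oplus\gl_2\oplus\so_3$, $\gl_1^{\oplus2}\oplus\so_5$ and $\gl_2^{\oplus2}$. They contribute $(p+1)^2/4$, $(p^2-1)/4$ and $(p^2-1)/4$ modules. Only those in the first family are $G^\chi$-stable.

\begin{Corollary}\label{C:induced}
Let $p>2$, let $\g$ be $\so_N(\kk)$ or $\sp_N(\kk)$, and let $\chi\in\g^*$ be arbitrary. Every minimal dimensional $U_\chi(\g)$-module is rigidly induced.
\end{Corollary}

The next theorem shows that $\mathrm G_2$ is the only further type in which the corollary holds for all good primes. That it should fail for the two orbits named in (b) was anticipated in \cite[\S1.1]{GTW2}.

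\begin{Theorem}\label{T:exc}
Let $G$ be simple and simply connected of exceptional type, and let $p$ be good for $G$.
\begin{itemize}
\item[(a)] In type $\mathrm G_2$, every minimal dimensional module is rigidly induced.
\item[(b)] In types $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$, for all sufficiently large $p$, some minimal dimensional module is not rigidly induced. In types $\mathrm F_4$ and $\mathrm E_6$ its $p$-character can be taken in the nilpotent orbit $\mathrm C_3(a_1)$ and $\mathrm A_3+\mathrm A_1$ respectively.
\end{itemize}
\end{Theorem}

Here is an outline of the proof of Theorem~\ref{T:main}. As in \cite{GT2}, Premet's equivalence turns the problem into one about the abelianization $\Uab$ of the finite $W$-algebra $U(\g,e)$. The algebra $\gr\Uab$ is a quotient of $\kk[X]$, where $X$ is the subscheme of a transverse slice at $e$ on which the rank of $\ad x$ is minimal. In Section~\ref{S:katsylo} we model the slice by hermitian matrices over $\kk[t]$. A few matrix identities then show that the tangent cone of $X$ is a reduced union of coordinate subspaces indexed by the admissible sets. In Section~\ref{S:onedim} we show that each family of induced modules degenerates to the corresponding part of $X$. A function on the variety of 1-dimensional modules that vanishes on all these families therefore has zero symbol, so no module is missed.

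Several of these ideas come from characteristic zero. Premet \cite{PrCQ} related $\Uab$ to sheets, and the combinatorics of $\Delta$ is from \cite{PT1}. Over $\C$, Topley \cite{To} proved that the Poisson abelianization of the slice is reduced, gave a combinatorial model for its tangent cone when $e$ is distinguished, and used reducedness to count the components of the spectrum of $\Uab$; see \cite{GTW1} for applications to induction. We adopt this strategy. Topley's proof uses Yangian-type presentations, Weinstein's splitting theorem and a transversality result of Bulois, and Section~\ref{S:katsylo} replaces them by an argument valid for every odd $p$. Our labelling by admissible sets is modelled on Losev's birational sheets \cite{Lo}. The morphisms $\iota_J$ of Section~\ref{S:onedim} are a version of the parabolic induction in \cite{GTW2}.

Two limitations should be noted. We do not classify the minimal modules in exceptional types. Also, Theorem~\ref{T:exc}(b) relies on computer calculations of Brown--Goodwin \cite{BG} over $\C$, and gives no explicit bound on $p$.

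\section{Preliminaries}

\subsection{Reduced enveloping algebras and parabolic induction}\label{ss:ind}

In \S\ref{ss:ind} and \S\ref{ss:walg}, $G$ is any group satisfying the standard hypotheses; this covers $\so_N(\kk)$ through the spin group. We identify $\g$ with $\g^*$ by an invariant form $(\cdot\,,\cdot)$, and write $U_x(\g)$ and $d_x$ for $x\in\g$. If a module $L$ has $p$-character $x$, then its twist ${}^hL$ has $p$-character $h\cdot x$.

Let $\p=\l\oplus\u$ be a parabolic subalgebra, let $x\in\p$, and let $E$ be a $U_x(\l)$-module. We let $\u$ act on $E$ by zero and put $\Ind^x_\p E:=U_x(\g)\otimes_{U_x(\p)}E$. For $p>2$, the character $\rho_\u(y):=\frac12\tr(\ad y|_\u)$ of $\l$ has $p$-character zero.

Suppose that $\l$ is the centralizer of the semisimple part of $x$. Then $\Ind^x_\p$ is an equivalence of categories by \cite[Theorem~3.2]{FP}, and it matches the minimal modules of $\l$ with those of $\g$. We call this the \emph{Jordan reduction}.

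The next lemma changes the parabolic subalgebra. The vector used in its proof is of the same kind as in \cite[Theorem~2.2]{GT2}.

\begin{Lemma}\label{L:change}
Let $p>2$, let $\p=\l\oplus\u$ and $\q=\h\oplus\n$ be parabolic subalgebras with $\l\subseteq\h$, and let $x\in\p\cap\h$. Put $\u':=(\u\cap\h)\oplus\n$ and $\p':=\l\oplus\u'$. If $\Ind^x_\p E$ is simple, then it is isomorphic to $\Ind^x_{\p'}(E\otimes\kk_{\rho_\u-\rho_{\u'}})$.
\end{Lemma}

\begin{proof}
Choose cocharacters $\nu,\nu'$ of a common maximal torus, with zero weight spaces $\h,\l$ and positive parts $\n,\u$ respectively. Let $\u^-$ be opposite to $\u$. The module is the direct sum of the spaces $u\otimes E$, where $u$ runs over the ordered monomials in root vectors $e_\alpha\in\u^-$ with exponents less than $p$. Each $e_\alpha^p$ is a scalar, which is zero unless $e_\alpha\in\h$. So rewriting an element in this form preserves its $\nu$-degree and does not lower its $\nu'$-degree.

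Let $\omega:=\prod e_\alpha^{p-1}$, with the product over the roots of $\u^-\cap\n$. This monomial has the largest possible $\nu$-degree, and among such monomials it has the largest $\nu'$-degree. Hence $\u'$ kills $\omega\otimes E$. The line $\kk\omega$ is the top graded piece of $U_0(\u^-\cap\n)$, so $\l$ acts on it by $(p-1)\sum\alpha=\rho_\u-\rho_{\u'}$. We obtain a nonzero homomorphism from the second module to the first. It is bijective by simplicity and equality of dimensions.
\end{proof}

\subsection{The $W$-algebra and its 1-dimensional modules}\label{ss:walg}

Let $e\in\g$ be nilpotent, and put $\chi:=(e,\cdot)$, $d:=d_\chi$ and $r:=\dim\g^e$. Let $\g=\bigoplus\g(j)$ be the Dynkin grading. Let $\m$ be the sum of $\g(\le-2)$ and a torus-stable Lagrangian subspace of $\g(-1)$, chosen as in \cite[\S4.1]{GT1}. It has dimension $d$ and is the Lie algebra of a unipotent subgroup $M$. Put
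$$
\m_\chi:=\{y-\chi(y)\mid y\in\m\},\qquad Q:=U(\g)/U(\g)\m_\chi,\qquad U(\g,e):=Q^M.
$$
The Kazhdan filtration $\cF$ and the Kazhdan grading place $\g(j)$ in degree $j+2$. Let $\v\subseteq\g(\le0)$ be a graded complement to $[\g,e]$ in $\g$, and let $S:=e+\v$. We use the following results from \cite{GT1}; the last is Premet's equivalence, which originates in \cite{PrST}.
\begin{itemize}
\item[(W1)] The action map $M\times S\to e+\m^\perp$ is an isomorphism. We write $q:e+\m^\perp\to S$ for the resulting projection, and identify $\kk[S]$ with $\kk[e+\m^\perp]^M$. This is a positively graded polynomial algebra in $r$ variables.
\item[(W2)] We have $\gr U(\g,e)=\kk[S]$.
\item[(W3)] The semilinear homomorphism from $\kk[\g]$ to the $p$-centre $Z_p(\g)$ given by $y\mapsto y^p-y^{[p]}$ attaches to each $F\in\kk[S]$ a central element $\zeta_F\in U(\g,e)$. If $F$ is homogeneous, then $\zeta_F$ has symbol $F^p$.
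\item[(W4)] For $x\in e+\m^\perp$, the functor $L\mapsto L^{\m_\chi}:=\{v\in L\mid\m_\chi v=0\}$ is an equivalence from $U_x(\g)$-modules to the $U(\g,e)$-modules on which each $\zeta_F$ acts by $F(x)^p$. It divides dimensions by $p^d$. The inverse is the tensor product with the bimodule $U_x(\g)\otimes_{U(\g)}Q$.
\end{itemize}

Fix homogeneous linear coordinates $F_1,\dots,F_r$ on $S$, of degrees $n_1,\dots,n_r$, and lifts $\Theta_i\in\cF_{n_i}U(\g,e)$. The ordered monomials in the $\Theta_i$ form a basis compatible with $\cF$, and the expansions of the $[\Theta_i,\Theta_j]$ in this basis are defining relations.

Let $\Uab$ be the largest commutative quotient of $U(\g,e)$, and let $\cE$ be its maximal spectrum. Define $\pi:\cE\to S$ by $F(\pi(\xi))^p=\xi(\zeta_F)$; this is a morphism to the Frobenius twist of $S$. By (W4), the $U_x(\g)$-modules of dimension $p^d$ are classified by $\pi^{-1}(q(x))$. Twisting a module by an element of $M$ does not change the corresponding point of $\cE$.

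Consider a family of representations $L_b$ of $\g$ on a fixed space of dimension $p^d$, depending regularly on a point $b$ of a variety, with $p$-characters in $e+\m^\perp$. The lines $L_b^{\m_\chi}$ are kernels of linear maps of constant rank, so they form a line bundle. Hence the family defines a morphism to $\cE$.

The \emph{Katsylo scheme} $X\subseteq S$ is the closed subscheme defined by the minors of $\ad x$ of size $2d+1$. Put $R:=\kk[X]$, a graded algebra. By the theorems of \cite{PrKW} and \cite{PT2} quoted in the introduction, $U_x(\g)$ has a module of dimension $p^d$ if and only if $d_x\le d$. Therefore
\begin{equation}\label{e:support}
\pi(\cE)=X(\kk).
\end{equation}

\begin{Lemma}\label{L:upper}
The surjection $\kk[S]\to\gr\Uab$ factors through $R$.
\end{Lemma}

\begin{proof}
Let $B:=\gr\Uab$ and let $x\in S(B)$ be the point given by this surjection. Extend the $M$-invariant function $F_i$ to a homogeneous function on $\g$, and let $u_i\in\g\otimes B$ be its differential at $x$. Then $(x,[u_i,u_j])=0$, since this is the image in $B$ of the symbol of $[\Theta_i,\Theta_j]$ in degree $n_i+n_j-2$. Also $(x,[u_i,\m])=0$ by $M$-invariance, and $(x,[\m,\m])=0$.

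The $u_i$ are dual to a basis of $\v$, and $(\m,\v)=0$. So the $u_i$ and a basis of $\m$ form part of a basis of $\g\otimes B$. In this basis the matrix of $(x,[\cdot\,,\cdot])$, which has size $2d+r$, has a square zero block of size $d+r$. Thus its minors of size $2d+1$ vanish.
\end{proof}

\subsection{The nilpotent element and parabolic subalgebras}\label{ss:nilp}

From here to the end of Section~\ref{S:minimal}, we work in the setting of Theorem~\ref{T:main}. Let $\widetilde G$ be the full isometry group and put $\gamma_i:=\lambda_i-\lambda_{i+1}$. Let $\delta:=-1$ for $\so_N$ and $\delta:=1$ for $\sp_N$, so that $i$ is self-dual exactly when $(-1)^{\lambda_i}=\delta$. The other indices split into consecutive pairs with equal parts. Let $i\mapsto i'$ swap the members of each pair and fix the self-dual indices. Put $\varpi_i:=-1$ if $i'<i$, and $\varpi_i:=1$ otherwise.

For a matrix $Z$ of Laurent series in $t^{-1}$, put $Z^*(t):=Z(-t)^{\mathrm T}$. With $E_{i,j}$ the $n\times n$ matrix units, let
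$$
H_0:=\sum_{i=1}^n\varpi_it^{\lambda_i}E_{i,i'},
$$
so that $H_0^*=\delta H_0$. We realize the natural module as $V:=\kk[t]^n/H_0\kk[t]^n$, with $e$ acting as $t$. The form $\langle v,w\rangle$ is the coefficient of $t^{-1}$ in $v^*H_0^{-1}w$. It is nondegenerate, it satisfies $\langle w,v\rangle=-\delta\langle v,w\rangle$, and $t$ is skew-adjoint.

Let $v_1,\dots,v_n$ be the standard generators. The vectors $t^kv_i$ with $0\le k<\lambda_i$ form the $i$th Jordan string, which is dual to the $i'$th. Giving $t^kv_i$ degree $2k+1-\lambda_i$ defines the Dynkin grading. The usual formula for $\dim\g^e$, see \cite[Section~3]{JaNO}, reads
\begin{equation}\label{e:r}
r=\sum_{i=1}^n\Big((i-1)\lambda_i+\#\{0\le k<\lambda_i\mid(-1)^k=\delta\}\Big).
\end{equation}

Let $\Gamma$ be the group of $s\in\{\pm1\}^n$ with $s_i=1$ whenever $i\ne i'$, acting on the $i$th string by $s_i$. It meets every connected component of $\widetilde G^e$, see \cite[Section~3]{JaNO}. The characters $s\mapsto s_is_{i+1}$ for $i\in\Delta$ can be given arbitrary signs independently.

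Consider the cocharacter with weight $i'-i$ on the $i$th string. Its weights on $\g(-1)$ are $\pm1$, and we take its weight $1$ space as the Lagrangian subspace in $\m$. Then $\Gamma$ normalizes $M$, so it acts compatibly on $U(\g,e)$, $\cE$, $S=(e+\m^\perp)/M$ and $X$.

\begin{Lemma}\label{L:flag}
Let $J$ be admissible. There is a flag $0=V_0\subset\dots\subset V_m$ of graded isotropic subspaces with $eV_k\subseteq V_{k-1}$, in which $m_i$ of the steps have dimension $i$, such that $e$ induces an element $e_\mu$ of type $\mu$ on $V_m^\perp/V_m$. Moreover,
\begin{equation}\label{e:dim}
r=\sum_im_ii^2+\dim\g_\mu^{e_\mu}.
\end{equation}
\end{Lemma}

\begin{proof}
We use the two steps of the Kempken--Spaltenstein algorithm of \cite{PT1}. Each replaces $V$ by $U^\perp/U$ for an isotropic subspace $U\subseteq\ker e$ of dimension $i$.

(I) If $\gamma_i\ge2$, let $U$ be spanned by the last vectors of the first $i$ strings. This lowers $\lambda_1,\dots,\lambda_i$ by $2$, so it lowers $\gamma_i$ by $2$.

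(II) If $i\in\Delta$ and $\gamma_i=0$, replace strings $i$ and $i+1$ by the isotropic strings generated by $v_i\pm\sqrt{-1}\,v_{i+1}$. Let $U$ be spanned by the last vectors of one of these and of the first $i-1$ strings. This lowers $\lambda_1,\dots,\lambda_{i-1}$ by $2$ and $\lambda_i,\lambda_{i+1}$ by $1$, so it lowers $\gamma_{i\pm1}$ by $1$.

Apply (I) $m_i$ times for each $i\notin J$, and $m_i-1=\gamma_i/2$ times for each $i\in J$. Then apply (II) for each $i\in J$. The gaps decrease to the values $\mu_i-\mu_{i+1}\ge0$, so every step is allowed. Strings $i$ and $i+1$, for $i\in J$, are shortened in the same way until (II) is applied at $i$, so every $U$ is graded. Finally, each step at $i$ lowers the right hand side of \eqref{e:r} by $i^2$.
\end{proof}

Fix such a flag and let $\p_J$ be its stabilizer. A graded splitting of the flag gives the Levi factor $\l_J$, with $\z_J\subseteq\g(0)$ and $e\in e_\mu+\u_J$.

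Call $z\in\z_J$ \emph{generic} if the $z_{i,k}^2$ are distinct and nonzero. Then $\g^z=\l_J$, so $\ad(e_\mu+z)$ is invertible on $\u_J$. The orbit of $e_\mu+z$ under the unipotent group with Lie algebra $\u_J$ is therefore open and closed in $e_\mu+z+\u_J$. In particular, it contains $e+z$.

\section{The Katsylo scheme as a space of hermitian matrices}\label{S:katsylo}

Call an $n\times n$ polynomial matrix $K$ \emph{hermitian} if $K^*=\delta K$. For any $Z$, put $[Z]:=Z+\delta Z^*$. Let $\cK$ be the space of hermitian matrices $K$ with $\deg K_{i,j}<\min(\lambda_i,\lambda_j)$ for all $i,j$. It has dimension $r$ by \eqref{e:r}. Put $\cH:=H_0+\cK$. We grade $\kk[\cH]$ by giving the coefficient of $t^k$ in $K_{i,j}$ degree $\lambda_i+\lambda_j-2k\ge2$. We let $s\in\Gamma$ multiply $K_{i,j}$ by $s_is_j$.

Let $B$ be a commutative $\kk$-algebra and $H\in\cH(B)$. The $B[t]$-module $V_H:=B[t]^n/HB[t]^n$ is free over $B$ on the $t^kv_i$ with $k<\lambda_i$, because column $i'$ of $H$ just expresses $t^{\lambda_i}v_i$ in terms of these elements. The matrix $H$ is invertible over $B((t^{-1}))$. The coefficient of $t^{-1}$ in $v^*H^{-1}w$ defines a form $\langle v,w\rangle_H$ on $V_H$, with the same symmetry as before, for which $t$ is skew-adjoint.

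\begin{Lemma}\label{L:model}
There is a morphism $\cH\to e+\g(\le0)$, $H\mapsto x_H$, such that $(V\otimes B,x_H)$ is isometric to $(V_H,t)$ for every $H\in\cH(B)$. It has the following properties.
\begin{itemize}
\item[(a)] The map $H\mapsto q(x_H)$ is a graded $\Gamma$-equivariant isomorphism $\cH\to S$.
\item[(b)] The cokernel of $\ad x_H$ on $\g\otimes B$ is isomorphic to
$$
C(H):=\{\text{hermitian matrices over }B[t]\}\big/\{[AH]\mid A\in\Mat_nB[t]\}.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
Take $B=\kk[\cH]$ and the universal $H$, and identify $V_H$ with $V\otimes B$ by the basis above. For the total grading, $t$ has degree $2$ and the form has degree $0$. Write $\langle v,w\rangle_H=\langle v,(1+\eta)w\rangle$. Then $\eta$ is self-adjoint of total degree $0$, and its entries have positive degree, so it is nilpotent. As $p\ne2$, the binomial series defines $h:=(1+\eta)^{1/2}$, which is an isometry $V_H\to V\otimes B$. Put $x_H:=hth^{-1}$. It has total degree $2$ and specializes to $e$ at $H_0$, so $x_H-e\in\g(\le0)\otimes B$. The construction commutes with $\Gamma$.

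(a) Both spaces have dimension $r$ and positively graded polynomial coordinate rings. So it suffices to show that the differential at $H_0$ is injective. Let $K$ be in its kernel and put $H=H_0+\alpha K$, where $\alpha^2=0$. The kernel of the differential of $q$ at $e$ is $[\m,e]$, so $x_H$ is conjugate to $e$ by an element congruent to $1$ modulo $\alpha$. Thus each $v_i$ has a lift to $V_H$ killed by $t^{\lambda_i}$. In $V_H$ we have $t^{\lambda_i}v_i=\pm\alpha\sum_jK_{j,i'}v_j$, so $\sum_jK_{j,i'}v_j\in t^{\lambda_i}V$. The degree bounds give $K=0$.

(b) The form identifies the endomorphisms of $V_H$ with $V_H\otimes_BV_H$. Here $\ad t$ becomes $t\otimes1+1\otimes t$, and $\g\otimes B$ becomes the $\delta$-eigenspace of the flip. The map $v\otimes w\mapsto vw^*$ identifies the cokernel of $t\otimes1+1\otimes t$ with
$$
\Mat_nB[t]\big/\big(H\Mat_nB[t]+\Mat_nB[t]\,H\big),
$$
and the flip with $*$. Now take $\delta$-eigenspaces.
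\end{proof}

From now on we identify $S$ with $\cH$. Every equation for $X$ that we need comes from the following test.

\begin{Lemma}\label{L:test}
Let $B$ be a finite dimensional local algebra, let $H\in X(B)$ lift $H_0$, and let $0\ne c\in B$ be killed by the maximal ideal. Suppose that $[AH]=cK$, where $A\in\Mat_nB[t]$ and $K$ is hermitian over $\kk[t]$. Then $t^{\min(\lambda_i,\lambda_j)}$ divides $K_{i,j}$ for all $i,j$.
\end{Lemma}

\begin{proof}
The matrices $[A'H_0]$ are exactly the hermitian matrices with this divisibility property, and they form a complement to $\cK$. Since $\ad e$ has rank $2d$ and $H\in X(B)$, the module $C(H)$ is free of rank $r$. By Nakayama's lemma $\cK\otimes B\to C(H)$ is surjective, hence bijective. Write $K=K'+[A'H_0]$ with $K'\in\cK$. Then $cK'=[(A-cA')H]$ vanishes in $C(H)$, so $K'=0$.
\end{proof}

Next we construct subvarieties of $X$. For admissible $J$, let $\A_J$ consist of the tuples of monic even polynomials $g_i(t)$ of degree $2m_i$, for $1\le i\le n$, together with scalars $y_i$ for $i\in J$ such that $y_i^2=g_i(0)$. This is an affine space, graded so that $t$ has degree $2$ and the $g_i$ are homogeneous. Put
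$$
f_i:=t^{\mu_i}g_ig_{i+1}\cdots g_n,
$$
which has degree $\lambda_i^J$. Define $H_J(g,y)\in\cH$ as follows. For each $i\in J$ it has the block
$$
f_{i+1}\begin{pmatrix}(g_i-y_i^2)/t&y_i\\-y_i&t\end{pmatrix}
$$
in rows and columns $i,i+1$. For each index $j$ not covered by these blocks, it has the entry $\varpi_jf_j$ in position $(j,j')$. All other entries are zero.

For $i\in\Delta$, we also write $y_i\in R$ for the coefficient of $t^{\lambda_{i+1}-1}$ in $H_{i,i+1}$. It has $\Gamma$-weight $s_is_{i+1}$. On $H_J(g,y)$ it takes the value $y_i$ if $i\in J$, and $0$ otherwise. Define elements of $\cK$ by
\begin{align*}
P_i&:=t^{\lambda_{i+1}-1}(E_{i,i+1}-E_{i+1,i})&&(i\in\Delta),\\
D_{j,k}&:=\sum_{i\le j}\varpi_it^{\lambda_i-2k}E_{i,i'}&&(1\le j\le n,\ 1\le k\le\gamma_j/2).
\end{align*}
They are linearly independent. Let $T_J$ be the span of the $P_i$ with $i\in J$ and of all $D_{j,k}$, except those with $2k=\gamma_j$ and $j$ adjacent to an element of $J$.

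\begin{Lemma}\label{L:family}
The map $H_J$ is a closed embedding of $\A_J$ in $X$, with tangent space $T_J$ at $H_0$. If $y_i\ne0$ for all $i\in J$, then the element of $\g$ given by $H_J(g,y)$ has invariant factors $f_1,\dots,f_n$ on $V$.
\end{Lemma}

\begin{proof}
If $y_i\ne0$, the $2\times2$ matrix multiplying $f_{i+1}$ has a unit entry and determinant $g_i$. Since $f_i=f_{i+1}g_i$ for $i\in J$, the last assertion follows. On a dense open subset of $\A_J$, the product of the $g_i$ has simple nonzero roots. There the centralizer has dimension $\sum m_ii^2+\dim\g_\mu^{e_\mu}$, which is $r$ by \eqref{e:dim}. So $H_J$ maps into $X$.

At the origin, the derivative of $H_J$ with respect to $y_i$ is $P_i$. The derivative with respect to the coefficient of $t^{2m_j-2k}$ in $g_j$ is $D_{j,k}$, where $k\le m_j$ for $j\notin J$ and $k\le m_j-1$ for $j\in J$. By the definition of $m_j$, these are the vectors spanning $T_J$. A graded morphism of positively graded affine spaces with injective differential at the origin is a closed embedding.
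\end{proof}

\begin{Lemma}\label{L:tangent}
The $P_i$ and the $D_{j,k}$ form a basis of the tangent space to $X$ at $H_0$.
\end{Lemma}

\begin{proof}
They are tangent to $X$ by Lemma~\ref{L:family}. Conversely, let $K\in\cK$ be tangent to $X$. Lemma~\ref{L:test}, applied over the dual numbers, gives
\begin{equation}\label{e:first}
[AH_0]=0\quad\Longrightarrow\quad t^{\min(\lambda_i,\lambda_j)}\text{ divides }[AK]_{i,j}\text{ for all }i,j.
\end{equation}

Group the indices into blocks according to the size of $\lambda_i$. The constant block diagonal matrices $A$ with $[AH_0]=0$ form a direct sum of Lie algebras. A block of size $k$ contributes $\so_k$ if its indices are self-dual, and $\sp_k$ otherwise. For such $A$ we have $[AK]\in\cK$, so \eqref{e:first} gives $AK+KA^{\mathrm T}=0$. The natural module of $\so_k$ or $\sp_k$ has no invariants if $k\ge2$, and has only scalar endomorphisms except for $\so_2$. Hence
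$$
K=\sum_i\varpi_ih_iE_{i,i'}+\sum_{i<j}[b_{i,j}E_{i,j}],
$$
where $h_i=h_j$ if $\lambda_i=\lambda_j$. The second sum is over self-dual $i<j$ such that no third part equals $\lambda_i$ or $\lambda_j$. The first sum and the individual terms of the second have distinct $\Gamma$-weights, so we may treat them separately. When $\lambda_i>\lambda_l$, put $A_{l,i}:=E_{l,i}\pm t^{\lambda_i-\lambda_l}E_{i',l'}$, with the sign for which $[A_{l,i}H_0]=0$.

Suppose that $K=[bE_{i,j}]\ne0$. Taking $A=tE_{i,i}$ shows that $t^{\lambda_j}$ divides $tb$, so $b\in\kk t^{\lambda_j-1}$. If there were an $l$ with $i<l<j$, then $A_{l,i}K=bE_{l,j}$ would force $t^{\lambda_j}$ to divide $b$. So $j=i+1$, $i\in\Delta$ and $K\in\kk P_i$.

Suppose that $K=\sum\varpi_ih_iE_{i,i'}$. Then $h_i$ is even or odd according to the parity of $\lambda_i$, and $[A_{l,i}K]_{l,i'}=\varpi_i(h_i-t^{\lambda_i-\lambda_l}h_l)$. Setting $h_{n+1}:=0$, we find that $t^{\lambda_{j+1}}$ divides $h_j-t^{\gamma_j}h_{j+1}$ for every $j$. So $h_j-t^{\gamma_j}h_{j+1}=\sum_{1\le k\le\gamma_j/2}c_{j,k}t^{\lambda_j-2k}$ for some scalars $c_{j,k}$, and then $K=\sum c_{j,k}D_{j,k}$.
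\end{proof}

Thus $R$ is generated by the $y_i$ and by homogeneous $\Gamma$-invariant elements $c_{j,k}$, which together are dual to this basis. Let $\a$ be the ideal of the polynomial ring $\kk[c,y]$ generated by the monomials
\begin{equation}\label{e:monomials}
y_iy_{i+1}\quad(i,i+1\in\Delta),\qquad y_ic_{j,\gamma_j/2}\quad(i\in\Delta,\ j=i\pm1\ge1,\ \gamma_j\text{ even}).
\end{equation}
These are squarefree and their zero set is $\bigcup_JT_J$, so $\a$ is the ideal of this union.

\begin{Theorem}\label{T:cone}
The tangent cone of $X$ at $H_0$ has coordinate ring $\kk[c,y]/\a$.
\end{Theorem}

\begin{proof}
The tangent cone contains each $T_J$, so its ideal is contained in $\a$. It suffices to prove equality in degree two, in each $\Gamma$-weight space. A nonzero weight space of the quadratic part of $\a$ is spanned either by one monomial $y_iy_{i+1}$, or by the monomials of the second kind in \eqref{e:monomials} with a fixed $i$.

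If equality fails, then some nonzero linear form on one of these weight spaces kills the quadratic parts of all relations of $R$ of that weight. Put $B:=\kk[\alpha,\beta]/(\alpha^2,\beta^2)$. The relations have no linear terms, and the cube of the maximal ideal of $B$ is zero. So we obtain a homomorphism $R\to B$ of one of the following forms, with all other generators sent to zero:
\begin{itemize}
\item[(1)] $y_i\mapsto\alpha$ and $y_{i+1}\mapsto\beta$;
\item[(2)] $y_i\mapsto\alpha$ and $c_{i\pm1,\gamma_{i\pm1}/2}\mapsto b_\pm\beta$, with $(b_-,b_+)\ne(0,0)$.
\end{itemize}
In (2) we set $b_\pm:=0$ if the corresponding monomial is absent from \eqref{e:monomials}. The homomorphism is equivariant for the evident action of $\Gamma$ on $B$. Let $H\in X(B)$ be the corresponding point. Equivariance restricts the coefficient of $\alpha\beta$ in $H$ to one pair of off-diagonal positions. We derive a contradiction in each case, abbreviating the indices $i-1,i,i+1,i+2$ to $0,1,2,3$.

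\smallskip\noindent\textbf{Case 1.}
Here $H=H_0+\alpha P_1+\beta P_2+\alpha\beta[\kappa E_{1,3}]$ for some $\kappa\in\kk[t]$. Take
$$
A=tE_{1,1}-\alpha E_{1,2}+\beta E_{2,3}+tE_{3,3}.
$$
Then $AH$ is zero outside rows and columns $1,2,3$, where it equals
$$
\begin{pmatrix}
t^{\lambda_1+1}&0&\alpha\beta(t\kappa-t^{\lambda_3-1})\\
0&0&\beta t^{\lambda_3}\\
\alpha\beta\delta t\kappa^*&-\beta t^{\lambda_3}&t^{\lambda_3+1}
\end{pmatrix}.
$$
All three indices are self-dual, so $[AH]=-\alpha\beta[t^{\lambda_3-1}E_{1,3}]$. This contradicts Lemma~\ref{L:test}.

\smallskip\noindent\textbf{Case 2.}
Here $H=H_0+\alpha P_1+\beta(b_-D_{0,\gamma_0/2}+b_+D_{2,\gamma_2/2})+\alpha\beta[\kappa E_{1,2}]$ with $\deg\kappa<\lambda_2$. Thus
$$
H_{2,2}=t^{\lambda_2}+b_+\beta t^{\lambda_3},\qquad H_{1,1}=t^{\gamma_1}H_{2,2},\qquad H_{1,2}=\alpha t^{\lambda_2-1}+\alpha\beta\kappa.
$$
For $A=tE_{1,1}-\alpha E_{1,2}$ we find $[AH]=\alpha\beta[(t\kappa-b_+t^{\lambda_3})E_{1,2}]$. So Lemma~\ref{L:test} gives
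\begin{equation}\label{e:kappa}
t\kappa\equiv b_+t^{\lambda_3}\pmod{t^{\lambda_2}}.
\end{equation}

Suppose that $b_+\ne0$. As $\lambda_3<\lambda_2$, we deduce from \eqref{e:kappa} that $\lambda_3>0$ and that $t^{\lambda_3}$ does not divide $\kappa$. The index $3$ is self-dual because $\gamma_2$ is even, and the only nonzero entry in row $3$ of $H$ is $H_{3,3}=t^{\lambda_3}$. Hence $[uE_{3,j}]=[\delta u^*E_{j,3}]$ vanishes in $C(H)$ whenever $t^{\lambda_3}$ divides $u$. Now $[E_{3,1}H]=[H_{1,1}E_{3,1}+H_{1,2}E_{3,2}]$, and $t^{\lambda_3}$ divides both $H_{1,1}$ and $t^{\lambda_2-1}$. So $\alpha\beta[\kappa E_{3,2}]$ vanishes in $C(H)$, contradicting Lemma~\ref{L:test}.

Therefore $b_+=0$ and $b_-\ne0$. By \eqref{e:kappa}, $H_{1,2}=\alpha't^{\lambda_2-1}$ for some $\alpha'\in\alpha+\kk\alpha\beta$. The index $0$ is self-dual, and $H_{0,0}=ut^{\lambda_1}$ for the even polynomial $u:=t^{\gamma_0}+b_-\beta$. For $A=E_{1,0}-uE_{0,1}+\alpha't^{\gamma_0-1}E_{0,2}$ we find
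$$
AH=ut^{\lambda_1}(E_{1,0}-E_{0,1})-b_-\alpha\beta t^{\lambda_2-1}E_{0,2}.
$$
So $[AH]=-b_-\alpha\beta[t^{\lambda_2-1}E_{0,2}]$, which again contradicts Lemma~\ref{L:test}.
\end{proof}

\begin{Corollary}\label{C:inject}
For any $I\subseteq\Delta$, the map
$$
R_I:=R/(y_i\mid i\in\Delta\setminus I)\longrightarrow\prod_{J\subseteq I\text{ admissible}}\kk[\A_J]
$$
is injective. In particular, $X$ is reduced. Every point of $X$ has the form $H_J(g,y)$ with $y_i\ne0$ for all $i\in J$.
\end{Corollary}

\begin{proof}
Filter each ring by the powers of its graded maximal ideal. The associated graded ring of $R_I$ is a quotient of $\kk[c,y]/(\a,\,y_i\mid i\notin I)$. The latter is the reduced coordinate ring of $\bigcup_{J\subseteq I}T_J$, so it embeds in $\prod_{J\subseteq I}\kk[T_J]$. Thus the associated graded map is injective. The filtration is separated, so the map itself is injective.

Given a point of $X$, take $I$ to be the set of $i$ for which $y_i$ is nonzero there. The point then lies in $H_J(\A_J)$ for some $J\subseteq I$. As $y_i$ vanishes on $H_J(\A_J)$ for $i\notin J$, we have $J=I$.
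\end{proof}

Since $\z_J\subseteq\g(0)$, we can define $\eps_J:\z_J\to S$ by $\eps_J(z):=q(e+z)$. It is graded if the coordinates on $\z_J$ are given degree $2$, as we assume from now on.

\begin{Lemma}\label{L:eps}
We have $\eps_J(z)=H_J(g,y)$, where $g_i=\prod_k(t^2-z_{i,k}^2)$ and $y_i=\sigma_i\prod_kz_{i,k}$ for some constants $\sigma_i\ne0$. Hence $\eps_J^*$ identifies $\kk[\A_J]$ with $\kk[\z_J]^{W_J}$.
\end{Lemma}

\begin{proof}
Let $z$ be generic. Then $e+z$ is conjugate to $e_\mu+z$, so $\eps_J(z)\in X$ by \eqref{e:dim}. Its invariant factors are $t^{\mu_i}\prod_{j\ge i}\prod_k(t^2-z_{j,k}^2)$, of degrees $\lambda_i^J$. By Corollary~\ref{C:inject}, $\eps_J(z)=H_{J'}(g,y)$ with $y_i\ne0$ for all $i\in J'$. Comparing invariant factors by Lemma~\ref{L:family} gives $\lambda^{J'}=\lambda^J$. So $J'=J$, and the $g_i$ are as stated.

By density, $\eps_J$ maps all of $\z_J$ to $H_J(\A_J)$, with these $g_i$. The formula for $y_i$ follows from the polynomial identity $y_i^2=g_i(0)$. The last assertion is the usual description of the invariants of Weyl groups of types $\mathrm B$ and $\mathrm D$, which is valid for $p\ne2$.
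\end{proof}

\section{1-dimensional modules for $U(\g,e)$}\label{S:onedim}

By Lemma~\ref{L:upper} we have a $\Gamma$-equivariant surjection $R\to\gr\Uab$. The order of $\Gamma$ is prime to $p$, so for $i\in\Delta$ we can lift the image of $y_i$ to an element $Y_i\in\cF_{\gamma_i+2}\Uab$ of $\Gamma$-weight $s_is_{i+1}$. The first lemma, applied to $\g_\mu$ and $e_\mu$, provides the module $L_\mu$.

\begin{Lemma}\label{L:core}
If $\gamma_i\le1$ for all $i$, then there is a unique $\widetilde G^e$-stable minimal $U_\chi(\g)$-module.
\end{Lemma}

\begin{proof}
In this case $R$ is generated by the $y_i$, so $\Uab$ is generated by the $Y_i$. The set $\Delta$ is admissible, so $\dim\cE\ge\dim X\ge|\Delta|$ by \eqref{e:support} and Lemma~\ref{L:family}. Hence $\Uab$ is the polynomial algebra on the $Y_i$, and $\Gamma$ has exactly one fixed point in $\cE$. Its image under $\pi$ is the only fixed point in $X$, namely $e$. So there is a unique $\Gamma$-stable minimal module. It is $\widetilde G^e$-stable, since a connected group acts trivially on the set of simple modules of a finite dimensional algebra.
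\end{proof}

Now let $\lambda$ be arbitrary and $J$ admissible. For $a\in\z_J$, define $z(a)\in\z_J$ by $z(a)_{i,k}^p=a_{i,k}^p-a_{i,k}$. The character $(a,\cdot)$ of $\l_J$ has $p$-character $z(a)$, so we can form
$$
N(J,a):=\Ind_{\p_J}^{e+z(a)}\big(L_\mu\otimes\kk_{(a,\cdot)-\rho_{\u_J}}\big).
$$
This has dimension $p^d$ by \eqref{e:dim}. Its $p$-character lies in $e+\m^\perp$, and is independent of $a$ on the nilradical opposite to $\u_J$. So $\g$ acts in a PBW basis by matrices that are polynomial in $a$. By \S\ref{ss:walg} we obtain a morphism
$$
\iota_J:\z_J\to\cE,\qquad\text{with}\qquad\pi(\iota_J(a))=\eps_J(z(a)).
$$

\begin{Proposition}\label{P:iota}
Let $J$ be admissible.
\begin{itemize}
\item[(a)] The map $\iota_J^*:\Uab\to\kk[\z_J]$ is filtered, and the composite $R\to\gr\Uab\to\kk[\z_J]$ is $\eps_J^*$.
\item[(b)] Let $w\in\prod_iW(\mathrm B_{m_i})$ and $s\in\Gamma$. Suppose that $w$ multiplies $\prod_ka_{i,k}$ by $s_is_{i+1}$ for each $i\in J$. Then $\iota_J(wa)=s\cdot\iota_J(a)$ for all $a$.
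\item[(c)] The image of $\iota_J^*$ is $\kk[\z_J]^{W_J}$. Also $\iota_J^*Y_i=\sigma_i\prod_ka_{i,k}$ for $i\in J$, and $\iota_J^*Y_i=0$ for $i\in\Delta\setminus J$.
\end{itemize}
\end{Proposition}

\begin{proof}
We omit the subscript $J$.

(a) The function $\iota^*\zeta_{F_i}$ is $a\mapsto(\eps^*F_i)(z(a))^p$. This is $(\eps^*F_i)^p$ plus terms of degree less than $pn_i$. By (W3), we also have $\Theta_i^p-\zeta_{F_i}\in\cF_{pn_i-1}$. Let $\theta$ be the maximum of the ratios $\deg(\iota^*\Theta_i)/n_i$. If $\theta>1$, then an index $i$ attaining it satisfies
$$
\theta pn_i=\deg(\iota^*\Theta_i^p)\le\max\{pn_i,\ \theta(pn_i-1)\},
$$
which is impossible. So $\iota^*$ is filtered. Comparing terms of degree $pn_i$, and taking $p$th roots, shows that the part of $\iota^*\Theta_i$ of degree $n_i$ is $\eps^*F_i$.

(b) By density we may assume that $z:=z(a)$ is generic. We have $z(wa)=wz$, and Lemma~\ref{L:eps} gives $s\cdot\eps(z)=\eps(wz)$. So some $h_1\in Ms$ carries $e+z$ to $e+wz$. It suffices to prove that ${}^{h_1}N(J,a)\cong N(J,wa)$.

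Choose $u_1,u_2$ in the unipotent group of $\u$ that carry $e+z$ to $e_\mu+z$ and $e+wz$ to $e_\mu+wz$ respectively. They preserve $\p$ and act trivially on $\p/\u$. So twisting by them changes only the $p$-character used in the induction. The element $h:=u_2h_1u_1^{-1}$ carries $e_\mu+z$ to $e_\mu+wz$. By uniqueness of Jordan decompositions, $h\cdot z=wz$ and $h\cdot e_\mu=e_\mu$. Thus $h$ permutes the eigenspaces of $z$, normalizes $\l$, and acts on $\z$ as $w$. On $\ker z$ it is an isometry centralizing $e_\mu$, so it fixes $L_\mu$. Therefore
$$
{}^{u_2h_1}N(J,a)\cong\Ind_{h\cdot\p}^{e_\mu+wz}\big(L_\mu\otimes\kk_{(wa,\cdot)-\rho_{h\cdot\u}}\big).
$$
This module is minimal by \eqref{e:dim}, hence simple. Lemma~\ref{L:change} with $\h=\l$ lets us replace $h\cdot\p$ by $\p$ and $h\cdot\u$ by $\u$. The result is ${}^{u_2}N(J,wa)$, as required.

(c) By (b) with $s=1$, the image lies in $\kk[\z]^{W}$. By (a) and Lemma~\ref{L:eps}, its associated graded algebra contains $\kk[\z]^{W}$. So equality holds.

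If $i\notin J$, apply (b) with $w=1$ and an $s$ such that $s_is_{i+1}=-1$ and $s_js_{j+1}=1$ for all $j\in J$. This gives $\iota^*Y_i=0$. If $i\in J$, then (b) shows that $\iota^*Y_i$ is odd in each $a_{i,k}$, so it is divisible by $\prod_ka_{i,k}$. Its degree is at most $\gamma_i+2=2m_i$, and (a) determines the scalar.
\end{proof}

\begin{Theorem}\label{T:onedim}
The algebra $\Uab$ is reduced, and $\gr\Uab\cong R$. The maps $\iota_J$ induce a bijection
$$
\bigsqcup_{J\text{ admissible}}\z_J^\circ/W_J\longrightarrow\cE .
$$
The image of $\z_J^\circ$ is the set of $\xi\in\cE$ with $\{i\in\Delta\mid Y_i(\xi)\ne0\}=J$.
\end{Theorem}

\begin{proof}
For $I\subseteq\Delta$, put $\Uab_I:=\Uab/(Y_i\mid i\notin I)$. By Proposition~\ref{P:iota}, the $\iota_J^*$ give a filtered homomorphism
\begin{equation}\label{e:final}
\Uab_I\longrightarrow\prod_{J\subseteq I\text{ admissible}}\kk[\z_J].
\end{equation}
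The composite of the surjection $R_I\to\gr\Uab_I$ with the associated graded map of \eqref{e:final} is $\prod\eps_J^*$. This is injective by Corollary~\ref{C:inject} and Lemma~\ref{L:eps}. Hence $R_I\cong\gr\Uab_I$, and \eqref{e:final} is injective. The case $I=\Delta$ gives the first sentence of the theorem.

The map \eqref{e:final} is also finite, by Proposition~\ref{P:iota}(c). So it is surjective on maximal spectra. Given $\xi\in\cE$, take $I=\{i\mid Y_i(\xi)\ne0\}$. Then $\xi=\iota_J(a)$ for some admissible $J\subseteq I$, and the formulas for $\iota_J^*Y_i$ force $J=I$ and $a\in\z_J^\circ$. The same formulas show that $J$ can be recovered from $\iota_J(a)$ whenever $a\in\z_J^\circ$. Finally, the fibres of $\iota_J$ are the $W_J$-orbits, since the image of $\iota_J^*$ is $\kk[\z_J]^{W_J}$.
\end{proof}

\section{Minimal dimensional modules for $U_\chi(\g)$}\label{S:minimal}

It remains to pick out the points of $\cE$ that lie over $e$.

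\begin{proof}[Proof of Theorem~\ref{T:main}]
By (W4), the minimal $U_\chi(\g)$-modules are classified by $\pi^{-1}(e)$. By Lemma~\ref{L:eps}, $\pi(\iota_J(a))=\eps_J(z(a))$ equals $e$ if and only if $z(a)=0$. This means that all entries of $a$ lie in $\F_p$, and then $N(J,a)=N_\chi(J,a)$. The classification now follows from Theorem~\ref{T:onedim}.

For the count, $W(\mathrm B_m)$ has $\binom{m+(p-1)/2}{m}$ orbits on $\F_p^m$. For $m\ge1$, the group $W(\mathrm D_m)$ has $2\binom{m+(p-3)/2}{m}$ orbits on $(\F_p^\times)^m$.
\end{proof}

Now let $\chi=(x,\cdot)$ be arbitrary. The centralizer of the semisimple part of $x$ is a direct sum of general linear algebras and one orthogonal or symplectic algebra. By the Jordan reduction, the minimal $U_\chi(\g)$-modules correspond bijectively, under induction, to outer tensor products of minimal modules for these summands. After twisting by a character, the $p$-character on each summand is nilpotent. So Theorem~\ref{T:main} and \cite[Theorem~1.1]{GT2} give the classification for every $\chi$.

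\begin{proof}[Proof of Corollary~\ref{C:induced}]
Minimal modules for general linear algebras are induced from 1-dimensional modules, by \cite[Corollary~1.2]{GT2}. By the preceding paragraph and transitivity of induction, we may therefore assume that $\chi$ is nilpotent. We use induction on $N$.

If all $\gamma_i\le1$ and $\Delta=\varnothing$, then $e$ is rigid and there is nothing to prove. This is the Kempken--Spaltenstein criterion \cite[\S7.3]{CM}, which holds in good characteristic by \cite{PS}.

Otherwise, we claim that every minimal module has the form $N_\chi(J,a)$ with $|\mu(J)|<N$. Indeed, $|\mu(J)|=N$ only when $J=\varnothing$ and all $\gamma_i\le1$. In that case choose $i\in\Delta$. All the $Y_j$ vanish at $\iota_{\{i\}}(0)$, so Theorem~\ref{T:onedim} gives $N_\chi(\varnothing,0)\cong N_\chi(\{i\},0)$. This proves the claim. The module $L_\mu$ is rigidly induced by the inductive hypothesis, and hence so is $N_\chi(J,a)$.
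\end{proof}

\section{Minimal dimensional modules in exceptional types}

Let $G$ be as in Theorem~\ref{T:exc}, and let $e\in\g$ be nilpotent. We use the notation of \S\ref{ss:walg}. One direction of the next lemma is a modular counterpart of an observation in \cite[Section~5]{BG}.

\begin{Lemma}\label{L:isolated}
A minimal $U_\chi(\g)$-module $L$ is induced from a proper parabolic subalgebra if and only if the corresponding point of $\cE$ is not isolated. In that case the inducing module is minimal.
\end{Lemma}

\begin{proof}
Suppose that $L=\Ind^e_\p E$ with $\p=\l\oplus\u\ne\g$. The orbit of $e$ has dimension at most $2\dim\u$ plus that of the orbit of its projection to $\l$. So $E$ is minimal by \cite{PrKW}.

Choose a nonzero central element $z\in\l$ such that $(z,\cdot)$ is the differential of a character of the Levi subgroup. For $b\in\kk$, put $x_b:=e+(b^p-b)z$ and $L_b:=\Ind^{x_b}_\p(E\otimes\kk_{b^p(z,\cdot)})$. Let $Z$ be an irreducible component through $(0,1)$ of
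$$
\{(b,h)\in\kk\times G\mid h\cdot x_b\in S\}.
$$
The action map $G\times S\to\g$ is smooth at $(1,e)$, so $b$ is not constant on $Z$. The modules ${}^hL_b$ define a morphism $Z\to\cE$ whose image contains the point of $L$. It is not constant, because $x_b$ is nilpotent only for $b\in\F_p$. So the point is not isolated.

Conversely, suppose that the point of $L$ lies on a closed irreducible curve $Z\subseteq\cE$. Let $L_\xi$ be the $U_{\pi(\xi)}(\g)$-module corresponding to $\xi\in Z$, and let $I_S\subseteq Z_p(\g)$ be the ideal of $S$. By (W1) and (W4), the $L_\xi$ are the fibres of the finitely generated $\kk[Z]$-module $(Q/I_SQ)\otimes_{U(\g,e)}\kk[Z]$. They have constant dimension, so they form a vector bundle.

The slice $S$ meets each orbit of dimension at most $2d$ in a finite set, and $\pi$ has finite fibres. So by \eqref{e:support}, $\pi(\xi)$ is nilpotent for only finitely many $\xi$. By the Jordan reduction, there is a conjugacy class of proper parabolic subalgebras with the following property for infinitely many $\xi\in Z$: for some $\p=\l\oplus\u$ in the class, $L_\xi$ has a $\p$-stable subspace $E$ of dimension $p^{d-\dim\u}$ killed by $\u$. This property is closed in $\xi$, since flag varieties and Grassmannians are projective. So it holds for $L$. The nonzero map $\Ind^e_\p E\to L$ is then an isomorphism, by simplicity of $L$ and equality of dimensions.
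\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exc}]
By \cite{PS}, the rigid orbits have the same labels as over $\C$.

(a) The proper Levi subgroups are tori or are isomorphic to $\mathrm{GL}_2$, and their minimal modules are induced from 1-dimensional modules. By the Jordan reduction and Lemma~\ref{L:isolated}, it suffices to show that $\cE$ has no isolated points when $e$ is not rigid. Such an $e$ is regular or subregular, so $r$ is $2$ or $4$.

The Casimir element gives a central element of $U(\g,e)$ with symbol $x\mapsto(x,x)$. The linear term of this symbol is $2(e,\cdot)|_\v\ne0$, so we may use this element in place of one of the generators $\Theta_i$. Then $\cE$ is defined in $\kk^r$ by $\binom{r-1}2$ equations, one for each pair of the other generators. As $\binom{r-1}2<r$, every component of $\cE$ has positive dimension.

(b) First let $e$ lie in the orbit $\mathrm C_3(a_1)$ of $\mathrm F_4$ or $\mathrm A_3+\mathrm A_1$ of $\mathrm E_6$. These orbits are not rigid. Over $\C$, Brown--Goodwin \cite[Section~4]{BG} found that $\cE$ is the disjoint union of a line and three points in the first case, and of a line and one point in the second.

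The generators $\Theta_i$ and their relations can be defined over some $\Z[1/k]$, and for large $p$ they reduce to those over $\kk$, see \cite[Section~2]{PrCQ}. So the varieties $\cE$ are geometric fibres of one scheme of finite type over $\Z[1/k]$. Its generic fibre has an isolated point, and hence so do all but finitely many other fibres. By Lemma~\ref{L:isolated}, for large $p$ there is a minimal module $L_0$ that is not induced from any proper parabolic subalgebra. As $e$ is not rigid, $L_0$ is not rigidly induced.

Now let $G$ be of type $\mathrm E_7$ or $\mathrm E_8$, and let $\q=\h\oplus\n$ be a parabolic subalgebra with $[\h,\h]$ of type $\mathrm E_6$. Choose a semisimple $z$ with $\g^z=\h$, take $e\in[\h,\h]$ and $L_0$ as above, and put $x:=z+e$. Extend $L_0$ to a $U_x(\h)$-module by a character of the centre. Then $L:=\Ind^x_\q L_0$ is minimal.

Suppose that $L=\Ind^x_\p E$ is rigidly induced. We have $z\in\p$, so we can choose a Levi factor $\l$ of $\p$ containing $z$. Then $z$ is the semisimple part of the $p$-character of $E$. So it is central in $\l$, and $\l\subseteq\h$. By Lemma~\ref{L:change}, $L$ is induced from $(\p\cap\h)\oplus\n$. Since $\Ind^x_\q$ is an equivalence, $L_0$ is induced from $\p\cap\h$. This forces $\l=\h$, so $e$ is rigid in $\h$, a contradiction.
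\end{proof}

\end{document}
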